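\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\ges{\gtrsim}
\def\half{\frac12}
\def\one{{\mathbf 1}}
\def\tchi{\widetilde\chi}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Strichartz estimates for rough critical magnetic potentials]
{Endpoint Strichartz and smoothing estimates for Schr\"odinger operators
with rough critical magnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $H=-\Delta+i(A\cdot\nabla+\nabla\cdot A)+V$ in $\R^n$, $n\ge3$, with
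large real potentials. We assume that $A$ is a limit of bounded, compactly
supported functions in the norm $\sum_j\|A\|_{L^1_{x_j}L^\infty}$, and that $V$
is such a limit in weak $L^{n/2}$. These conditions are invariant under
translations and scaling, and they involve no continuity or differentiability.
If zero energy is regular, we prove Kato smoothing and all admissible Strichartz
estimates, homogeneous and inhomogeneous, with the endpoints included. The
Strichartz estimates can fail if $L^\infty$ is weakened to $L^s$, $s<\infty$, in
just one of the $n$ terms of the norm. The main step is a limiting absorption
principle at all positive energies, which also excludes embedded eigenvalues.
It follows from a uniform bound for the free resolvent conjugated by exponentials
of linear functions, applied locally inside a Carleman estimate with a bounded weight.
\end{abstract}

\maketitle

\section{Introduction}

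This paper concerns global Strichartz and smoothing bounds for
\begin{equation}\label{eq:H}
H=-\Delta+i(A\cdot\nabla+\nabla\cdot A)+V=-\Delta+L
\end{equation}
on $L^2(\R^n)$, $n\ge3$, when the real potentials $A$ and $V$ are large, scaling
critical and rough. Write $L^r_jL^s$ for the mixed norm in which one first takes
$L^s$ in the variables other than $x_j$, and then $L^r$ in $x_j$. Set
\[
\|A\|_Y:=\sum_{j=1}^n\|A\|_{L^1_jL^\infty}.
\]
Let $Y_0$ and $L^{n/2,\infty}_0$ be the closures in $Y$ and $L^{n/2,\infty}$ of the
bounded measurable functions of compact support. Thus $A\in Y_0$ means that
$\|A\|_Y<\infty$ and $\|A\one_{|x|>R}\|_Y\to0$ as $R\to\infty$. Since
$Y\subset L^n$, all perturbations $L$ below are infinitesimally form bounded, and
$H$ is self-adjoint with form domain $H^1$. We call zero energy \emph{regular}
(neither an eigenvalue nor a resonance) if $Hu=0$ has no nonzero solution in
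$\dot H^1(\R^n)$. A pair $(q,p)$ is \emph{admissible} if
$\frac2q+\frac np=\frac n2$ and $2\le q\le\infty$.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $A\in Y_0$ and $V\in L^{n/2,\infty}_0$ be real-valued.
Suppose that zero energy is regular, and let $P_c$ project onto the continuous
subspace of $H$. Then for all admissible $(q,p)$ and $(\tilde q,\tilde p)$,
\begin{align}
\|e^{-itH}P_cf\|_{L^q_tL^p_x}&\les\|f\|_2,\label{eq:hom}\\
\Big\|\int_{s<t}e^{-i(t-s)H}P_cF(s)\,ds\Big\|_{L^q_tL^p_x}
&\les\|F\|_{L^{\tilde q'}_tL^{\tilde p'}_x}.\label{eq:inhom}
\end{align}
In addition, for every $W\in Y$,
\begin{equation}\label{eq:smooth}
\int_\R\big\||W|^{\half}|\nabla|^{\half}e^{-itH}P_cf\big\|_2^2\,dt
\les\|W\|_Y\|f\|_2^2 .
\end{equation}
\end{theorem}

The norm of $Y$ depends only on $|A|$. It is unchanged by translations and by the
natural scaling $A\mapsto\lambda A(\lambda\,\cdot)$. One has $A\in Y_0$ whenever
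\[
|A|\le\sum_l c_l\,r_l^{-1}\one_{|x-x_l|<r_l},\qquad c_l\ge0,\quad\sum_lc_l<\infty,
\]
with arbitrary centers and radii, so $A$ may be unbounded on every open set.
In particular, it suffices that $\sum_{l\in\mathbb Z}2^l\sup_{|x|\sim2^l}|A|<\infty$.
For the operator $(i\nabla+A)^2+V$ with $V\ge0$, the diamagnetic inequality shows
that zero is regular. As $|A|^2\in L^{n/2}$, the theorem then holds with $P_c=I$
and with no spectral hypothesis.

Scaling suggests that $A\in L^n$ might be enough. This is false, and in fact
the $L^\infty$ norm is needed in each of the $n$ directions.

\begin{theorem}\label{thm:counter}
Let $n\ge3$ and $V=0$. There is a real, compactly supported $A$ with
$A\in L^1_jL^\infty$ for $j<n$, and $A\in L^1_nL^s\cap L^s$ for all $s<\infty$,
which has the following properties. Zero is regular, $H$ has no eigenvalues, and
\eqref{eq:hom} fails on the time interval $[0,1]$ for every admissible pair with
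$q<\infty$.
\end{theorem}

Theorem~\ref{thm:main} extends the main theorem of Erdo\u{g}an, Goldberg and
Schlag~\cite{EGS}. They prove \eqref{eq:hom} for $q>2$, and \eqref{eq:smooth} for
$W=\la x\ra^{-1-}$, assuming that
\[
|A|+\la x\ra|V|\les\la x\ra^{-1-\eps},\qquad
\la x\ra^{1+\eps'}A\in\dot W^{\half,2n},\qquad A\in C^0 .
\]
(For such potentials, iterating $u=-(-\Delta)^{-1}Lu$ shows in the usual way that
their zero energy hypothesis implies ours.) The two closest later results go in
different directions. Goldberg~\cite{Gol} removes the half derivative, but keeps
continuity and $q>2$, and needs $A$ to decay faster than $|x|^{-3/2}$.
D'Ancona~\cite{DA} reaches the endpoint for $H\ge0$ and allows an almost critical
singularity at the origin. He keeps the half derivative and adds pointwise bounds
on $\dv A$ and on the tangential part of the magnetic field. The potentials of all
three papers belong to the classes in Theorem~\ref{thm:main}. For $A=0$, the class
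$L^{n/2,\infty}_0$ was treated by Mizutani~\cite{Miz}. See \cite{GST,DFVV} for
results under smallness conditions and \cite{MMT} for variable metrics. Our
hypotheses do not cover exactly homogeneous critical potentials, for which
see~\cite{JZ}.

As in \cite{RS,EGS}, the estimates for the evolution come from a bound on the
resolvent $R(z)=(H-z)^{-1}$. To state it, let $p_*=\frac{2n}{n-2}$, write
$\|\cdot\|_{p,r}$ for Lorentz norms, and put
\[
B=\bigcap_{j=1}^nL^1_jL^2,\qquad B^*=\sum_{j=1}^nL^\infty_jL^2 .
\]
These spaces, built from the local smoothing norms of \cite{KPV}, are translation
invariant substitutes for the Agmon--H\"ormander spaces. For $\lambda>0$ define
\begin{align*}
\|f\|_{X_\lambda}&=\inf_{f=f_1+f_2+\dv g}\Big(\|f_1\|_{p_*',2}
+\lambda^{-\half}\|f_2\|_B+\|g\|_2+\lambda^{\half}\|g\|_B\Big),\\
\|u\|_{X^*_\lambda}&=\|u\|_{p_*,2}+\lambda^{\half}\|u\|_{B^*}
+\inf_{\nabla u=g_1+g_2}\Big(\|g_1\|_2+\lambda^{-\half}\|g_2\|_{B^*}\Big).
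\end{align*}

\begin{theorem}\label{thm:limap}
Let $n\ge3$, and let $A\in Y_0$ and $V\in L^{n/2,\infty}_0+Y_0$ be real-valued.
For every $\lambda_0>0$,
\begin{equation}\label{eq:limap}
\sup_{\lambda>\lambda_0}\ \sup_{0<|\eps|\le\lambda^2}
\|R(\lambda^2+i\eps)\|_{X_\lambda\to X^*_\lambda}<\infty .
\end{equation}
In particular, $H$ has no eigenvalues and no singular continuous spectrum in
$(0,\infty)$. Under the hypotheses of Theorem~\ref{thm:main}, the bound
\eqref{eq:limap} also holds with $\lambda_0=0$.
\end{theorem}

\begin{remark}
For measurable $A,V=O(\la x\ra^{-1-})$, the analogue of \eqref{eq:limap} in weighted
$L^2$ spaces with $\lambda_0>0$ is proved by Larra\'in-Hubach, Shapiro and
Vodev~\cite{LSV}, who also describe earlier high energy results. So continuity of $A$
was already known to be unnecessary for that estimate. The new feature of
\eqref{eq:limap} is that both the norms and the potentials are critical. For singular
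first order perturbations at fixed energies see \cite{IS,KT2}, and for $L^p$ resolvent
bounds with more regular $A$ see~\cite{DY}.
\end{remark}

Our proof of \eqref{eq:limap} does not use the power method of \cite{EGS}. It rests on
the fact that $A\in Y_0$ has small norm on each small ball and outside one large ball.
We construct a bounded Carleman weight which is nearly affine on such regions, and we
absorb $L$ region by region. The scheme of gluing local parametrices by means of an
$L^2$ Carleman estimate is due to Koch and Tataru~\cite{KT2}. Other borrowed ideas are
credited where they occur.

The plan is as follows. Section~\ref{sec:setup} reduces Theorem~\ref{thm:main} to
resolvent bounds. Section~\ref{sec:conj} proves the free estimate with a linear weight,
with a constant independent of the weight. Section~\ref{sec:high} handles intermediate
and large energies together, and Section~\ref{sec:small} handles small and negative
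ones. Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}. The appendix
contains two tools from harmonic analysis.

\section{The basic setup}\label{sec:setup}

Let $R_0(z)=(-\Delta-z)^{-1}$ and
$\|u\|_{H^1_\lambda}^2=\|\nabla u\|_2^2+\lambda^2\|u\|_2^2$, and let $H^{-1}_\lambda$ be
the dual space. We use the embedding $\dot H^1\subset L^{p_*,2}$ and H\"older's
inequality in Lorentz spaces, by which multiplication by an $L^{n,\infty}$ function maps
$L^{p_*,2}\to L^2$ and $L^2\to L^{p_*',2}$. We also use the theorem of Keel and Tao
\cite[Theorems 1.2 and 10.1]{KeT}: for $H=-\Delta$ the bounds \eqref{eq:hom} and
\eqref{eq:inhom} hold, even with $L^{p,2}_x$ in place of $L^p_x$.

If $W\in Y$, then $|W(x)|\le h_j(x_j)$ for each $j$, where $\sum_j\|h_j\|_1=\|W\|_Y$.
In particular $|W|^n\le\prod_jh_j(x_j)$. Fubini and Cauchy--Schwarz give
\begin{equation}\label{eq:Y}
\begin{gathered}
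\|W\|_n\le\|W\|_Y,\\
\||W|^{\half}u\|_2\les\|W\|_Y^{\half}\|u\|_{B^*},\qquad
\||W|^{\half}g\|_B\les\|W\|_Y^{\half}\|g\|_2 .
\end{gathered}
\end{equation}
The indicator of a ball of radius $\ell$ has $Y$ norm $2n\ell$. Convolution with an
$L^1$ function is bounded on $B$ and on $B^*$.

\begin{lemma}\label{lem:X}
The following hold for all $\lambda>0$, with constants depending only on $n$.
\begin{enumerate}
\item[(i)] $H^1_\lambda\subset X^*_\lambda$ and $X_\lambda\subset H^{-1}_\lambda$. For
$u\in H^1$ one has $|\la f,u\ra|\les\|f\|_{X_\lambda}\|u\|_{X_\lambda^*}$.
\item[(ii)] Multiplication by $\chi$ has norm
$\les\|\chi\|_\infty+\lambda^{-1}\|\nabla\chi\|_\infty$ on $X_\lambda$ and on $X^*_\lambda$.
\item[(iii)] If $V=V_1+V_2$ and $k\in\R^n$, $|k|\le\lambda$, then
\[
\|e^{k\cdot x}Le^{-k\cdot x}\|_{X^*_\lambda\to X_\lambda}
\les\|A\|_Y+\|V_1\|_{n/2,\infty}+\lambda^{-1}\|V_2\|_Y .
\]
\item[(iv)] If $\|W\|_Y\le1$ and $\Gamma=|W|^{\half}|\nabla|^{\half}$, then
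$\Gamma:X^*_\lambda\to L^2$ and $\Gamma^*:L^2\to X_\lambda$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use $\|u\|_{L^\infty_jL^2}^2\les\|u\|_2\|\partial_ju\|_2$ and integration by parts.
Part (ii) is the product rule. For (iii), note that
$e^{k\cdot x}Le^{-k\cdot x}=L-2ik\cdot A$. If $\nabla u=g_1+g_2$, the definition of
$X_\lambda$ gives
\begin{equation}\label{eq:Lu}
\begin{split}
\|(L-2ik\cdot A)u\|_{X_\lambda}\les{}&\|A\cdot g_1\|_{p_*',2}
+\lambda^{-\half}\|A\cdot g_2\|_B+\|Au\|_2+\lambda^{\half}\|Au\|_B\\
&+\|V_1u\|_{p_*',2}+\lambda^{-\half}\|V_2u\|_B .
\end{split}
\end{equation}
Now apply \eqref{eq:Y} and H\"older's inequality.

In (iv), scale to $\lambda=1$. Take $\theta\in C_c^\infty$ equal to $1$ for $|\xi|\le2$
and write $|\xi|^{\half}=m_0+i\xi\cdot m_1$, where $m_0=|\xi|^{\half}\theta$ and
$m_1=-i\xi|\xi|^{-\frac32}(1-\theta)$. Both multipliers have $L^1$ kernels. By Sobolev's
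inequality, $m_1(D)$ also maps $L^2\to L^{\frac{2n}{n-1}}$ and
$L^{\frac{2n}{n+1}}\to L^2$. Since $|W|^{\half}\in L^{2n}$, the bound for $\Gamma$ follows
from \eqref{eq:Y}. For the adjoint, $\Gamma^*g=m_0(D)h+\dv(m_1(D)h)$ with
$h=|W|^{\half}g\in B\cap L^{\frac{2n}{n+1}}$.
\end{proof}

The open sets
\[
O_{j,\pm}=\big\{\xi:\ |\xi|<2,\ \pm\xi_j>\tfrac1{2n},\ |\xi|^2-\xi_j^2<1-\tfrac1{2n}\big\}
\]
cover the unit sphere. Fix $\psi_{j,\pm}\in C_c^\infty(O_{j,\pm})$ whose sum $\psi$ equals
$1$ near the sphere.

For the rest of this section $A,V$ are as in Theorem~\ref{thm:main}, and constants may
depend on them. Half a derivative cannot be moved across a rough $A$. Following
Goldberg~\cite{Gol}, we move powers of the time frequency instead. With
$b=|A|+|V|^{\half}\in L^{n,\infty}$, set
\[
N_\lambda(u)=\|bu\|_2+\lambda^{\half}\||A|^{\half}u\|_2
+\lambda^{-\half}\||A|^{\half}\nabla u\|_2 .
\]
By \eqref{eq:Lu} with $g_1=0$, and by Cauchy--Schwarz, we have for $u,v\in H^1$
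\begin{equation}\label{eq:N}
\|Lu\|_{X_\lambda}\les N_\lambda(u),\qquad|\la Lu,v\ra|\les N_\lambda(u)N_\lambda(v).
\end{equation}
For $z=\mu+i\eps$ with $\mu\ne0$ and $0<|\eps|\le|\mu|$, let $\lambda=|\mu|^{\half}$ and
\[
Q(z,f)=\|f\|_{H^{-1}_\lambda}+\one_{\mu>0}\,N_\lambda\big(\psi(D/\lambda)R_0(z)f\big).
\]
Call $F(t,x)$ a \emph{test function} if its space-time Fourier transform is smooth and
compactly supported away from time frequency zero. Test functions are dense in
$L^{q'}_tL^{p'}_x$ for admissible pairs with $q<\infty$. Write
$\widetilde F(\mu)=\int e^{it\mu}F(t)\,dt$. Proposition~\ref{prop:Q} in the appendix, which
involves only the free evolution, shows that for these pairs
\begin{equation}\label{eq:Q}
\int_\R\limsup_{\eps\downarrow0}Q\big(\mu\pm i\eps,\widetilde F(\mu)\big)^2\,d\mu
\les\|F\|_{L^{q'}_tL^{p'}_x}^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
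We use Theorem~\ref{thm:limap} and Lemma~\ref{lem:neg}, which are proved below. The first
claim is that for Schwartz functions $f,g$,
\begin{equation}\label{eq:diff}
|\la(R(z)P_c-R_0(z))f,g\ra|\les Q(z,f)\,Q(\bar z,g).
\end{equation}
For $\mu<0$ this follows from Lemma~\ref{lem:neg}, applied to $H$ and to $-\Delta$. For
$\mu>0$ the same lemma allows us to drop $P_c$. Put $u=R_0(z)f$ and $v=R_0(\bar z)g$.
Iterating the resolvent identity, as is done for $A=0$ in \cite{BM}, we get
\[
\la(R(z)-R_0(z))f,g\ra=-\la Lu,v\ra+\la R(z)Lu,Lv\ra .
\]
Split $u=u^\flat+u^\sharp$ with $u^\flat=\psi(D/\lambda)u$, and likewise $v$. By
Plancherel, $\|u^\sharp\|_{H^1_\lambda}\les\|f\|_{H^{-1}_\lambda}$. Hence \eqref{eq:N} and
Lemma~\ref{lem:X} give
\[
\|Lu^\flat\|_{X_\lambda}+\|Lu^\sharp\|_{X_\lambda}+\|u^\sharp\|_{X^*_\lambda}\les Q(z,f),
\]
and similarly for $v$. The term $\la R(z)Lu,Lv\ra$ is now controlled by \eqref{eq:limap}.
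The other term equals, up to sign,
$\la Lu^\flat,v^\flat\ra+\la u^\sharp,Lv^\flat\ra+\la Lu,v^\sharp\ra$, and is controlled by
\eqref{eq:N} and Lemma~\ref{lem:X}(i). This proves \eqref{eq:diff}.

For test functions $F,G$, Plancherel's theorem in $t$ gives
\begin{multline*}
\iint_{s<t}e^{-\eps(t-s)}\big\la(e^{-i(t-s)H}P_c-e^{i(t-s)\Delta})F(s),G(t)\big\ra\,ds\,dt\\
=\frac1{2\pi i}\int_\R\big\la(R(\mu+i\eps)P_c-R_0(\mu+i\eps))\widetilde F(\mu),
\widetilde G(\mu)\big\ra\,d\mu .
\end{multline*}
The last integrand is supported in a compact subset of $\R\setminus\{0\}$. It is uniformly
bounded for small $\eps$, by \eqref{eq:limap} and Lemma~\ref{lem:neg}. Let
$\eps\downarrow0$ and move the $\limsup$ inside by Fatou's lemma. Then \eqref{eq:diff},
\eqref{eq:Q} and the free estimate yield \eqref{eq:inhom} for $q,\tilde q<\infty$. Adding
the adjoint estimate, which covers $s>t$, gives \eqref{eq:hom} by $TT^*$. The cases of
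\eqref{eq:inhom} with $q=\infty$ or $\tilde q=\infty$ follow from \eqref{eq:hom} by
Minkowski's inequality and duality.

Finally, let $\|W\|_Y\le1$. By Lemma~\ref{lem:X}(iv) and \eqref{eq:limap},
$\|\Gamma R(\lambda^2+i\eps)\Gamma^*\|_{2\to2}\les1$. Stone's formula gives
$\|\Gamma\one_I(H)\|_{2\to2}^2\les|I|$ for compact intervals $I\subset(0,\infty)$. Kato's
theorem \cite[Theorem XIII.25]{RS4} states that for bounded $T$,
\[
\int_\R\|Te^{-itH}f\|_2^2\,dt\le2\pi\sup_I\frac{\|T\one_I(H)\|^2_{2\to2}}{|I|}\,\|f\|_2^2 .
\]
Apply this to $T=\Gamma\one_{[1/M,M]}(H)$ and $f\in H^1$, and let $M\to\infty$. Since
$P_c=\one_{(0,\infty)}(H)$, we obtain \eqref{eq:smooth} for $f\in H^1$, and then for all
$f\in L^2$ by density.
\end{proof}

\section{The conjugated resolvent estimate}\label{sec:conj}

Here only the free operator appears, and all constants depend only on $n$.

\begin{prop}\label{prop:conj}
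Let $\lambda>0$, $0<|\eps|\le\lambda^2$, $k\in\R^n$ and $\Lambda=(\lambda^2+|k|^2)^{\half}$.
For each $f\in X_\Lambda$ the equation
\[
e^{k\cdot x}(-\Delta-\lambda^2-i\eps)e^{-k\cdot x}u=f
\]
has exactly one solution $u\in L^{p_*}$, and $\|u\|_{X^*_\Lambda}\les\|f\|_{X_\Lambda}$.
\end{prop}

The $L^{p_*'}\to L^{p_*}$ part of this bound is due to Kenig, Ruiz and Sogge~\cite{KRS}. We
obtain all parts at once using functions of bounded $r$-variation, a method taken from Koch
and Tataru~\cite{KT1}. For a scalar or vector-valued function $h$ on $\R$, write
\[
\|h\|_{V^r}=\sup_{s_0<\dots<s_M}\Big(\sum_i\|h(s_{i+1})-h(s_i)\|^r\Big)^{1/r}.
\]
By scaling we take $\Lambda=1$. The operator then has the symbol
\[
\sigma(\xi)=|\xi|^2-1+i(2k\cdot\xi-\eps),\qquad|k|\le1,\quad0<|\eps|\le1 .
\]
Put $p_0=\frac{2(n+1)}{n-1}$, $\mathcal D=\{\xi'\in\R^{n-1}:|\xi'|^2<1-\frac1{2n}\}$ and
$\rho=(1-|\xi'|^2)^{\half}$. The Stein--Tomas theorem \cite[Chapter IX]{St} states that
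\begin{equation}\label{eq:ST}
\Big\|\int_{\mathcal D}e^{i(x'\cdot\xi'+x_n\rho)}g(\xi')\,d\xi'\Big\|_{L^{p_0}(\R^n)}
\les\|g\|_{L^2(\mathcal D)} .
\end{equation}

\begin{lemma}\label{lem:near}
Let $m=\psi_{n,+}$. For $f\in L^{p_0'}+L^1_nL^2$ there is a solution of $\sigma(D)u=m(D)f$
with
\[
\|u\|_{p_0}+\|u\|_{L^\infty_nL^2}\les\|f\|_{L^{p_0'}+L^1_nL^2}.
\]
\end{lemma}

\begin{proof}
We first study the kernel in the variable $s=x_n$. For $\xi'\in\mathcal D$ factor
$\sigma=(\xi_n-\zeta)(\xi_n-\zeta_-)$. The roots are $O(1)$ and their sum is $-2ik_n$, so we
can label them measurably with $\Re\zeta\ge0\ge\Re\zeta_-$. Real zeros of $\sigma$ lie on the
unit sphere and satisfy $2k\cdot\xi=\eps$. Hence $\Im\zeta\ne0$ for almost every $\xi'$.
Evaluating $\sigma$ at $\xi_n=\Re\zeta$ gives
\[
|(\Re\zeta)^2-\rho^2|=|\Re\sigma|\le|\sigma|\les|\Im\zeta| .
\]
Since $\Re\zeta+\rho\ge\rho\ges1$, it follows that
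\begin{equation}\label{eq:root}
|\zeta-\rho|\les|\Im\zeta| .
\end{equation}
Define
\[
K(\xi',s)=\frac{e^{-is\rho}}{2\pi}\int_\R e^{is\xi_n}\frac{m(\xi)}{\sigma(\xi)}\,d\xi_n .
\]
This function is smooth in $s$ and tends to zero as $|s|\to\infty$. On the support of $m$ we
have $|\xi_n-\zeta_-|\ge\frac1{2n}$, so the inverse Fourier transform of $m/(\xi_n-\zeta_-)$
in $\xi_n$ is uniformly in $L^1$. Thus $K$ is the convolution of a function of bounded $L^1$
norm with $\pm ie^{is(\zeta-\rho)}\one_{\pm s>0}$, where $\pm$ is the sign of $\Im\zeta$. The
total variation of the latter is $1+|\zeta-\rho|/|\Im\zeta|$. By \eqref{eq:root},
\begin{equation}\label{eq:K}
\int_\R|\partial_sK(\xi',s)|\,ds\les1\qquad\text{for almost every }\xi'\in\mathcal D .
\end{equation}

Our solution will be linear in $f$. So we may assume that $f$ is a Schwartz function of norm
one in $L^{p_0'}$ or in $L^1_nL^2$. Let a hat denote the Fourier transform in $x'$, and set
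\[
h(\xi',s)=\int_{-\infty}^se^{-iy\rho}\hat f(\xi',y)\,dy,\qquad
v=K*_s\partial_sh=\partial_sK*_sh .
\]
Then $\hat u=\one_{\mathcal D}\,e^{is\rho}v$ defines a solution of $\sigma(D)u=m(D)f$.

View $h$ as a continuous function of $s$ with values in $L^2(\mathcal D)$. It vanishes at
$-\infty$, and $\|h\|_{V^{p_0'}}\les1$. Indeed, for $f\in L^{p_0'}$ this follows by applying
the dual of \eqref{eq:ST} to each $f\one_{s_i<x_n<s_{i+1}}$, while for $f\in L^1_nL^2$ even
$\|h\|_{V^1}\les1$. Since $p_0'<2$, Lemma~\ref{lem:var} gives
\[
h=\sum_l\sum_i\one_{I_{l,i}}(s)\,g_{l,i}(\xi'),\qquad
\sum_l\Big(\sum_i\|g_{l,i}\|_2^2\Big)^{\half}\les1 .
\]
For fixed $\xi'$, the $l$-th term is a scalar step function whose $2$-variation is at most
$2(\sum_i|g_{l,i}(\xi')|^2)^{\half}$. For almost every $\xi'$ the series converges to
$h(\xi',s)$ at all rational $s$, and $h(\xi',\cdot)$ is continuous. Therefore, by
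\eqref{eq:K} and Minkowski's inequality,
\begin{equation}\label{eq:V2}
\int_{\mathcal D}\|v(\xi',\cdot)\|_{V^2}^2\,d\xi'
\les\int_{\mathcal D}\|h(\xi',\cdot)\|_{V^2}^2\,d\xi'\les1 .
\end{equation}

Each $v(\xi',\cdot)$ is continuous and vanishes at $-\infty$, so it is bounded by its
$2$-variation. By \eqref{eq:V2} and dominated convergence, $v$ is a continuous
$L^2(\mathcal D)$-valued function with $v(-\infty)=0$ and $\|v\|_{V^2}\les1$. This gives
$\|u\|_{L^\infty_nL^2}\les1$. Finally, apply Lemma~\ref{lem:var} to $v$ with the exponents
$2<p_0$. By \eqref{eq:ST}, a step function $\sum_i\one_{I_i}g_i$ contributes
$O\big((\sum_i\|g_i\|_2^{p_0})^{1/p_0}\big)$ to $\|u\|_{p_0}$. Summing gives
$\|u\|_{p_0}\les1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conj}]
The spectrum of a solution of $\sigma(D)u=0$ lies in $\{2k\cdot\xi=\eps\}$, which is a
hyperplane or is empty. An $L^{p_*}$ function with this property is zero, which proves
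uniqueness.

Since $|\sigma|\ge||\xi|^2-1|$, the multiplier $(1-\psi)/\sigma$ is $O(\la\xi\ra^{-2})$. It
maps $X_1\subset H^{-1}$ to $H^1\subset X_1^*$. By symmetry, it remains to solve
$\sigma(D)u=m(D)f$ with $m=\psi_{n,+}$. Let $\theta\in C_c^\infty$ equal $1$ for $|\xi|\le2$.
As $1<p_*'<p_0'$, Young's inequality shows that $\theta(D)$ maps $X_1$ to $L^{p_0'}+B$. Let
$u$ be the solution that Lemma~\ref{lem:near} assigns to $\theta(D)f$. Then $\theta(D)u$
solves the required equation. It lies in $L^{p_0}\cap L^\infty\subset L^{p_*,2}$, and both it
and its gradient lie in $B^*$, with norms $\les\|f\|_{X_1}$.
\end{proof}

\section{The limiting absorption principle away from zero energy}\label{sec:high}

Throughout this section $z=\lambda^2+i\eps$, with $\lambda>\lambda_0>0$ and
$0<|\eps|\le\lambda^2$. Constants implied by $\les$ and $\sim$ depend only on $n$.

The weight depends on two parameters $\tau\ge1$ and $S$. With $r=|x|$, define
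\begin{gather*}
\kappa(r)=\min\big(\tau(1+r)^{-\frac1{10}},\,Sr^{-2}\big),\qquad
\varphi(r)=\int_0^r\kappa,\qquad\varphi_\infty=\int_0^\infty\kappa,\\
\Lambda(r)=(\lambda^2+\kappa^2)^{\half},\qquad
\ell(r)=\Big(\frac{r+\tau^{-1}}{\kappa}\Big)^{\half}.
\end{gather*}
The minimum is given by its first entry for $r<r_0$ and by its second for $r>r_0$, where
$r_0\sim(S/\tau)^{10/19}$ for large $S$. Given $\tau$ and $\lambda_0$, we always take $S$ so
large that
\begin{equation}\label{eq:S}
1\le r_0\le S/2,\qquad8\big(\kappa(r_0)+r_0^{-1}\big)^2\le\lambda_0^2 .
\end{equation}
For $r\le10S$ the definition gives $(r+\tau^{-1})\kappa\ge\frac1{10}$ and
$|\kappa'|\les\kappa/(r+\tau^{-1})$. Hence
\begin{equation}\label{eq:slow}
\kappa^{-1}\les\ell\les r+\tau^{-1},\qquad|\ell'|\les1,\qquad|\kappa'|\les\ell^{-2}
\qquad(r\le10S).
\end{equation}
For $E\subset\R^n$ write
\[
[v]_E^2=\int_Ee^{2\varphi}\big(|\nabla v|^2+\Lambda^2|v|^2\big)\,dx .
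\]
We begin with an $L^2$ estimate. Its proof uses the radial energy functional of Cardoso and
Vodev~\cite{CV} and Datchev~\cite{Dat}; compare also~\cite{LSV}.

\begin{lemma}\label{lem:L2}
There is an absolute constant $c_0>0$ such that for $|\eps|\le c_0\lambda/S$ and $v\in H^2$,
\[
[v]_{|x|\le10S}^2\les\|\ell e^\varphi(-\Delta-z)v\|_2^2
+\frac{|\eps|S}{\lambda}e^{2\varphi_\infty}\int_{|x|>10S}\big(|\nabla v|^2+\lambda^2|v|^2\big).
\]
\end{lemma}

\begin{proof}
First let $v\in C_c^\infty$. Regard $U=r^{\frac{n-1}2}e^\varphi v$ and
$G=r^{\frac{n-1}2}e^\varphi(-\Delta-z)v$ as functions of $r$ with values in $L^2(S^{n-1})$.
With $T=-\Delta_{S^{n-1}}+\frac{(n-1)(n-3)}4\ge0$,
\[
G=-U''+2\kappa U'+\kappa'U+r^{-2}TU-\Lambda^2U-i\eps U .
\]
Let $\mathcal E=\|U'\|^2+\Lambda^2\|U\|^2-r^{-2}\la TU,U\ra$ and $w=rS/(r+S)$. Then
\begin{align*}
(w\mathcal E)'={}&(w'+4w\kappa)\|U'\|^2+(w'\Lambda^2+2w\kappa\kappa')\|U\|^2
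+\Big(\frac{2w}r-w'\Big)\frac{\la TU,U\ra}{r^2}\\
&+2w\kappa'\Re\la U,U'\ra-2w\Re\la G+i\eps U,U'\ra .
\end{align*}
We have $w/w'=r(1+r/S)$, so $2w/r-w'\ge w'$. Also
\[
2w|\kappa'|\|U\|\|U'\|\le w\kappa\|U'\|^2+w\kappa^{-1}\kappa'^2\|U\|^2 .
\]
We claim that
\[
r(1+r/S)\big(2\kappa|\kappa'|+\kappa^{-1}\kappa'^2\big)\le\tfrac12\Lambda^2 .
\]
For $r<r_0$ we have $|\kappa'|=\frac{\kappa}{10(1+r)}$ and $(1+r)\kappa\ge1$, so the left side
is at most $(\frac4{10}+\frac2{100})\kappa^2$. For $r>r_0$ it equals $4(\kappa+r^{-1})^2$,
which is at most $\lambda_0^2/2$ by \eqref{eq:S}. This proves the claim.

Since $w\mathcal E=O(r^{n-2})$ at the origin, integration gives
\begin{multline*}
\int_0^\infty w'\Big(\|U'\|^2+\tfrac12\Lambda^2\|U\|^2+\frac{\la TU,U\ra}{r^2}\Big)dr
+3\int_0^\infty w\kappa\|U'\|^2\,dr\\
\le2\int_0^\infty w\big(\|G\|+|\eps|\|U\|\big)\|U'\|\,dr .
\end{multline*}
All weights here are bounded, so this extends to $v\in H^2$ by Hardy's inequality and density.
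On the right, $2w\|G\|\|U'\|\le w\kappa\|U'\|^2+\ell^2\|G\|^2$ because $w\le r$. For $r\le10S$
we have $w\le S$ and $w'\ge\frac1{121}$, so this part of the $\eps$ term is absorbed on the left
if $c_0$ is small. For $r>10S$ we have $w\le S$ and $\kappa+r^{-1}\le\lambda$, and we obtain the
last term in the lemma.

It remains to see that the left side controls $[v]_{|x|\le10S}^2$. The angular derivatives are
bounded by the $T$ term, and
\[
r^{\frac{n-1}2}e^\varphi\partial_rv=U'-\kappa U-\tfrac{n-1}{2r}U .
\]
For $\tau^{-1}\le r\le10S$ we have $r^{-1}\les\kappa$ by \eqref{eq:slow}. On $(0,\tau^{-1})$ we
use Hardy's inequality $\int r^{-2}\|U\|^2\le4\int\|U'\|^2$.
\end{proof}

Next we decompose $\R^n$ into regions where $\varphi$ is nearly affine. Fix a small
$c=c(n)>0$. By Vitali's lemma there are finitely many points $x_\nu$, $\nu\ge1$, with
$|x_\nu|\le3S$, such that the balls of radius $c\ell_\nu$ about them cover $\{|x|\le3S\}$ and
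those of radius $c\ell_\nu/5$ are disjoint. Here $\ell_\nu=\ell(|x_\nu|)$. Put
\[
\Omega_\nu=\{|x-x_\nu|<3c\ell_\nu\},\quad k_\nu=\nabla\varphi(x_\nu),\quad
e_\nu(x)=e^{\varphi(x_\nu)+k_\nu\cdot(x-x_\nu)},
\]
where $k_\nu$ is any vector of length $\tau$ if $x_\nu=0$. We add one exterior region,
\[
\Omega_0=\{|x|>S\},\quad\ell_0=S,\quad k_0=0,\quad e_0=e^{\varphi_\infty}.
\]
For all $\nu\ge0$ let $\Lambda_\nu=(\lambda^2+|k_\nu|^2)^{\half}$ and
$\Omega_\nu'=\Omega_\nu\cap\{|x|\le10S\}$. By \eqref{eq:slow}, the balls $\Omega_\nu$ lie in
$\{|x|<4S\}$, and
\begin{equation}\label{eq:local}
\ell\sim\ell_\nu,\quad\Lambda\sim\Lambda_\nu,\quad e^\varphi\sim e_\nu\quad
\text{on }\Omega_\nu',\qquad\ell_\nu\Lambda_\nu\ges1 .
\end{equation}
Let us check the third relation. If $\nu\ge1$ and $|x_\nu|\ge\tau^{-1}$, then
$|\nabla^2\varphi|\les\kappa/r+|\kappa'|\les\ell_\nu^{-2}$ on $\Omega_\nu$. If
$|x_\nu|<\tau^{-1}$, then $\ell_\nu\les\tau^{-1}$, while $\varphi$ and $\log e_\nu$ have
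gradients of size at most $\tau$. On $\Omega_0$ we have $\varphi_\infty-\varphi=S/r\le1$.

By the first relation and volume counting, each $\Omega_\nu$ meets $O(1)$ of the others. This
includes $\nu=0$. Choose a smooth partition of unity $\sum_{\nu\ge0}\chi_\nu=1$, and cutoffs
$\tchi_\nu$ supported in $\Omega_\nu$ and equal to $1$ near the support of $\chi_\nu$. We arrange
that $|\partial^\alpha\chi_\nu|+|\partial^\alpha\tchi_\nu|\les\ell_\nu^{-|\alpha|}$ for
$|\alpha|\le2$. Note that $\chi_0=\tchi_0=1$ for $|x|\ge4S$.

Apply \eqref{eq:Y} to the indicator of $\Omega_\nu'$, whose $Y$ norm is $O(\ell_\nu)$. Together
with \eqref{eq:local}, this gives
\begin{gather}
[v]_{\Omega_\nu'}\les(\ell_\nu\Lambda_\nu)^{\half}\|e_\nu v\|_{X^*_{\Lambda_\nu}},\label{eq:a}\\
(\ell_\nu\Lambda_\nu)^{\half}\|e_\nu[\Delta,\tchi_\nu]v\|_{X_{\Lambda_\nu}}
\les\|\ell e^\varphi[\Delta,\tchi_\nu]v\|_2\les[v]_{\Omega_\nu'} .\label{eq:b}
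\end{gather}

\begin{prop}\label{prop:carl}
Let $u\in H^1$ and $F=(-\Delta-z)u\in X_\lambda$. Set
\[
\mathcal U^2=\sum_\nu\ell_\nu\Lambda_\nu\|e_\nu\tchi_\nu u\|_{X^*_{\Lambda_\nu}}^2,\qquad
\mathcal F^2=\sum_\nu\ell_\nu\Lambda_\nu\|e_\nu\chi_\nu F\|_{X_{\Lambda_\nu}}^2 .
\]
Then
\[
\mathcal U^2\le C_n\mathcal F^2+C'|\eps|\lambda^{-1}\|u\|_{H^1_\lambda}^2,
\]
where $C_n$ depends only on $n$, and $C'$ only on $n,\lambda_0,\tau,S$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:conj} with $k=k_\nu$ to $e_\nu\tchi_\nu u\in H^1$. The right-hand
side of the equation is
\[
e_\nu\tchi_\nu F-e_\nu[\Delta,\tchi_\nu]u
=\sum_{\nu'}\Big(\tchi_\nu\tchi_{\nu'}\frac{e_\nu}{e_{\nu'}}\Big)e_{\nu'}\chi_{\nu'}F
-e_\nu[\Delta,\tchi_\nu]u .
\]
Only $O(1)$ indices $\nu'$ contribute. For these $\ell_{\nu'}\sim\ell_\nu$ and
$\Lambda_{\nu'}\sim\Lambda_\nu$, and the factor in parentheses is $O(1)$ with gradient
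$O(\Lambda_\nu)$. By Lemma~\ref{lem:X}(ii) and \eqref{eq:b},
\[
\mathcal U\les\mathcal F+[u]_{|x|\le10S}.
\]
If $|\eps|>c_0\lambda/S$, then trivially
$[u]^2_{|x|\le10S}\le C'|\eps|\lambda^{-1}\|u\|_{H^1_\lambda}^2$, and we are done.

Suppose now that $|\eps|\le c_0\lambda/S$. Proposition~\ref{prop:conj} provides functions
$u_\nu$ with
\[
(-\Delta-z)u_\nu=\chi_\nu F,\qquad
\|e_\nu u_\nu\|_{X^*_{\Lambda_\nu}}\les\|e_\nu\chi_\nu F\|_{X_{\Lambda_\nu}} .
\]
By uniqueness $u_0=R_0(z)(\chi_0F)\in H^1$. By \eqref{eq:a},
$\sum_\nu[u_\nu]_{\Omega_\nu'}^2\les\mathcal F^2$. The function
$v=u-\sum_\nu\tchi_\nu u_\nu\in H^1$ satisfies
\[
(-\Delta-z)v=\sum_\nu[\Delta,\tchi_\nu]u_\nu\in L^2,
\]
so $v\in H^2$. By \eqref{eq:local}, \eqref{eq:b} and bounded overlap,
\[
[u-v]_{|x|\le10S}+\|\ell e^\varphi(-\Delta-z)v\|_2\les\mathcal F .
\]
Since $v=u-u_0$ for $|x|>10S$, Lemma~\ref{lem:L2} yields
\[
[u]_{|x|\le10S}^2\les\mathcal F^2+Se^{2\varphi_\infty}\frac{|\eps|}\lambda
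\big(\|u\|_{H^1_\lambda}^2+\|u_0\|_{H^1_\lambda}^2\big).
\]
To handle $u_0$, pair its equation with $u_0$. With
$J=|\la\chi_0F,u_0\ra|\les\|\chi_0F\|_{X_\lambda}^2$, the imaginary and real parts give
$|\eps|\|u_0\|_2^2\le J$ and $\|\nabla u_0\|_2^2\le\lambda^2\|u_0\|_2^2+J$. As
$|\eps|\le\lambda^2$,
\[
Se^{2\varphi_\infty}\frac{|\eps|}\lambda\|u_0\|_{H^1_\lambda}^2
\les S\lambda e^{2\varphi_\infty}\|\chi_0F\|_{X_\lambda}^2\le\mathcal F^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limap} for $\lambda_0>0$]
Write $V=V_1+V_2$ with $V_1\in L^{n/2,\infty}_0$ and $V_2\in Y_0$, and set
\[
\eta(E)=\|A\one_E\|_Y+\|V_1\one_E\|_{n/2,\infty}+\lambda_0^{-1}\|V_2\one_E\|_Y .
\]
Let $\eta_0=\eta_0(n)>0$ be small. Approximating by bounded functions of compact support, we
find $R_1,\delta>0$ such that $\eta(E)\le\eta_0$ if $E=\{|x|>R_1\}$ or if $E$ is any ball of
radius at most $\delta$. For $r\le r_0$ we have $\ell^2\le(1+r)^{11/10}/\tau$. So we can choose
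$\tau$ large, and then $S$ so large that \eqref{eq:S} holds and $r_0\ge R_1$, in such a way that
every $\Omega_\nu$ meeting $\{|x|\le R_1\}$ is a ball of radius at most $\delta$. Then
$\eta(\Omega_\nu)\le\eta_0$ for all $\nu\ge0$. These choices do not depend on $z$.

Let $f\in X_\lambda$ and $u=R(z)f\in H^1$. Then $(-\Delta-z)u=f-Lu\in X_\lambda$. Let $L_\nu$ be
the operator $L$ with its coefficients multiplied by $\one_{\Omega_\nu}$. Since
$\chi_\nu Lu=\chi_\nu L_\nu(\tchi_\nu u)$, Lemma~\ref{lem:X}(ii) and (iii) give
\[
\|e_\nu\chi_\nu Lu\|_{X_{\Lambda_\nu}}\les\eta_0\|e_\nu\tchi_\nu u\|_{X^*_{\Lambda_\nu}} .
\]
Thus $Lu$ contributes $O(\eta_0\mathcal U)$ to $\mathcal F$. As $\mathcal U<\infty$, this is
absorbed in Proposition~\ref{prop:carl} for small $\eta_0$.

From now on $C$ may depend on $A,V,\lambda_0$. There are finitely many $\nu$, and
$\lambda\le\Lambda_\nu\le C\lambda$. The functions $\chi_\nu e_\nu^{\pm1}$ are bounded,
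Lipschitz and independent of $z$. So Lemma~\ref{lem:X}(ii) removes the weights, and we get
\[
\|u\|_{X^*_\lambda}^2\le C\big(\|f\|_{X_\lambda}^2+|\eps|\lambda^{-2}\|u\|_{H^1_\lambda}^2\big).
\]
Because $H$ is self-adjoint, $|\eps|\|u\|_2^2\le|\la f,u\ra|$. The form bound on $L$ gives
$\|\nabla u\|_2^2\le C(\lambda^2\|u\|_2^2+|\la f,u\ra|)$. Hence
\[
\|u\|_{X^*_\lambda}^2\le C\big(\|f\|_{X_\lambda}^2+\|f\|_{X_\lambda}\|u\|_{X^*_\lambda}\big),
\]
which proves \eqref{eq:limap}. By Stone's formula, the spectral measure of each
$f\in C_c^\infty$ has a locally bounded density on $(0,\infty)$. So the spectrum there is purely
absolutely continuous.
\end{proof}

\section{Small and negative energies}\label{sec:small}

We now assume the hypotheses of Theorem~\ref{thm:main}, and constants may depend on $A$ and
$V$. Small energies are treated by a standard compactness argument; compare~\cite{Gol}.

\begin{proof}[Proof of Theorem~\ref{thm:limap} for $\lambda_0=0$]
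Write $L=L'+L''$, where $L'$ has bounded coefficients of compact support and the coefficients of
$L''$ are small in $Y$ and $L^{n/2,\infty}$. Proposition~\ref{prop:conj} with $k=0$ and
Lemma~\ref{lem:X}(iii) give, for $u\in H^1$,
\begin{equation}\label{eq:low}
\|u\|_{X^*_\lambda}\les\|(H-z)u\|_{X_\lambda}+\|L'u\|_{X_\lambda}.
\end{equation}
Let $\chi\in C_c^\infty$ equal $1$ near the supports of the coefficients of $L'$. If
$L'u=h+\dv g$ with $h,g\in L^2$, then also $L'u=\chi h-\nabla\chi\cdot g+\dv(\chi g)$. Hence
$\|L'u\|_{X_\lambda}\les\|L'u\|_{H^{-1}}$ uniformly in $\lambda\le1$.

Suppose that \eqref{eq:limap} fails for $\lambda_0=0$. By Section~\ref{sec:high} there are
$z_j=\lambda_j^2+i\eps_j\to0$ and $u_j\in H^1$ with
\[
\|u_j\|_{X^*_{\lambda_j}}=1,\qquad\|(H-z_j)u_j\|_{X_{\lambda_j}}\to0 .
\]
The $u_j$ are bounded in $L^{p_*}$. Moreover, $\nabla u_j$ is the sum of a sequence bounded in
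$L^2$ and a sequence that is $O(\lambda_j^{1/2})$ in $B^*$. So a subsequence converges weakly in
$H^1_{\rm loc}$ to some $u\in L^{p_*}$ with $\nabla u\in L^2$, that is, $u\in\dot H^1$. Testing
against $C_c^\infty$ functions gives $Hu=0$, so $u=0$. By Rellich's compactness theorem,
$L'u_j\to0$ in $H^{-1}$ along the subsequence. This contradicts \eqref{eq:low}.
\end{proof}

\begin{lemma}\label{lem:neg}
We have $P_c=\one_{(0,\infty)}(H)$. Uniformly in $\lambda>0$ and $\eps\ne0$, the operators
$R(-\lambda^2+i\eps)P_c$ and $R(\lambda^2+i\eps)(I-P_c)$ are bounded from $H^{-1}_\lambda$ to
$H^1_\lambda$.
\end{lemma}

\begin{proof}
On $\dot H^1$ the form $a(u,v)=\la Hu,v\ra$ is represented by $I+K$, where $K$ is self-adjoint.
Splitting $L=L'+L''$ as above shows that $K$ is compact. Since zero is regular, $I+K$ is
invertible. The range of $\one_{(-\infty,0)}(H)$ lies in $H^1$, and $a$ is negative definite on
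it. So it has finite dimension, and has an orthonormal basis of eigenfunctions $\phi_i$ with
eigenvalues $E_i<0$. There are no eigenvalues in $[0,\infty)$, which identifies $P_c$. The norm
of $R(\lambda^2+i\eps)(I-P_c)$ is at most
\[
\sum_i\frac{\|\phi_i\|_{H^1_\lambda}^2}{|E_i|+\lambda^2}\les1 .
\]

Let $Z=\{u\in\dot H^1:a(u,\phi_i)=0\text{ for all }i\}$. Then $\dot H^1$ is the topological
direct sum of $Z$ and the span of the $\phi_i$. The space $Z\cap H^1=P_cH^1$ is dense in $Z$, so
$a\ge0$ on $Z$. For $u\in Z$, invertibility of $I+K$ and Cauchy--Schwarz for $a$ give
\[
\|\nabla u\|_2\les\sup_{v\in Z,\ \|\nabla v\|_2=1}|a(u,v)|\les a(u,u)^{\half}.
\]
For $f\in L^2$ and $u=R(-\lambda^2+i\eps)P_cf$ we conclude that
\[
\|u\|_{H^1_\lambda}^2\les a(u,u)+\lambda^2\|u\|_2^2=\Re\la f,u\ra
\le\|f\|_{H^{-1}_\lambda}\|u\|_{H^1_\lambda}.\qedhere
\]
\end{proof}

\section{A counterexample}\label{sec:counter}

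We prove Theorem~\ref{thm:counter} by building thin wave guides. Quasimodes were used to disprove
Strichartz estimates for slowly decaying potentials in \cite{GVV,FG}. Here the obstruction is
local.

Choose a real $W\in C_c^\infty$, supported in the unit ball of $\R^{n-1}$, such that $-\Delta-W$
has a ground state $\Phi>0$ with eigenvalue $E<0$. Then $\Phi$ is a Schwartz function. Let
$\vartheta\in C_c^\infty(-2,2)$ be real and equal to $1$ on $[-1,1]$. For $m\ge m_0\ge4$ put
\[
\lambda_m=16^m,\qquad\delta_m=(2m\lambda_m)^{-\half},\qquad y_m=(2^{-m},0,\dots,0)\in\R^{n-1}.
\]
The tubes $|x'-y_m|\le2\lambda_m^{-1/2}$ are disjoint. Define $A=(0,\dots,0,A_n)$ by
\[
A_n(x)=\vartheta(x_n)\sum_{m\ge m_0}m\,W\Big(\frac{x'-y_m}{\delta_m}\Big).
\]
The $m$-th term has norm $O(m\delta_m)$ in $L^1_jL^\infty$ for $j<n$. It has norm
$O(m\delta_m^{(n-1)/s})$ in $L^1_nL^s$ and in $L^s$. So $A$ lies in the stated spaces.

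For large $m_0$ the norm $\|A\|_n$ is so small that $H\ge-\half\Delta$. Then zero is regular and
there are no eigenvalues in $(-\infty,0]$. An eigenfunction with positive eigenvalue vanishes
outside a ball, by Rellich's uniqueness theorem. Since $A$ is smooth outside a segment, whose
complement is connected, classical unique continuation shows that it vanishes identically. Thus
$P_c=I$.

Fix $m$ and write $\lambda=\lambda_m$, $\delta=\delta_m$, $y=x'-y_m$ and $T=(4\lambda)^{-1}$. Let
$\chi\in C_c^\infty(|y|<2)$ equal $1$ for $|y|\le1$, and let $0\ne g\in C_c^\infty(-1,1)$. For
$0\le t\le T$ set
\[
u(t,x)=e^{i\lambda x_n-it(\lambda^2+E\delta^{-2})}\,\Phi(y/\delta)\,\chi(\lambda^{\half}y)\,
g\big(\lambda^{\half}(x_n-2\lambda t)\big).
\]
Then $\|u(t)\|_p^p\sim\delta^{n-1}\lambda^{-\half}$ for $2\le p<\infty$. On the support of $u$ we
have $|x_n|<1$ and $H=-\Delta+2imW(y/\delta)\partial_n$. Since $2m\lambda=\delta^{-2}$, the
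equation for $\Phi$ cancels the leading terms of $(i\partial_t-H)u$. The remaining terms come from
$g''$, from $A_ng'$, and from derivatives of $\chi$. We have $m\le\lambda^{\half}$, and
$\delta^{-1}\le\lambda^{\half}|y/\delta|$ wherever $\chi(\lambda^{\half}y)\ne1$. Therefore
\[
|(i\partial_t-H)u|\les\lambda\big(|\Phi(y/\delta)|+|y/\delta|\,|(\nabla\Phi)(y/\delta)|\big)
\one_{|x_n-2\lambda t|\le\lambda^{-1/2}},
\]
and so $\|(i\partial_t-H)u\|_{L^1([0,T];L^2)}\les\|u(0)\|_2$. If \eqref{eq:hom} held on $[0,1]$,
Duhamel's formula would give $\|u\|_{L^q([0,T];L^p)}\les\|u(0)\|_2$ uniformly in $m$. But
\[
\frac{\|u\|_{L^q([0,T];L^p)}}{\|u(0)\|_2}
\sim\lambda^{-\frac1q}\big(\delta^{n-1}\lambda^{-\half}\big)^{-\frac2{nq}}\sim m^{\frac{n-1}{nq}},
\]
which is unbounded when $q<\infty$. This proves Theorem~\ref{thm:counter}.

\section{Appendix: step functions and a bound for the free evolution}

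The first lemma is the embedding $V^r\subset U^q$ of Koch and Tataru~\cite{KT1}. We include its
short proof.

\begin{lemma}\label{lem:var}
Let $1\le r<q<\infty$. Let $h$ be a continuous function from $\R$ to a Hilbert space with
$h(-\infty)=0$ and $\|h\|_{V^r}\le1$. Then $h=\sum_{l\ge1}\sum_i\one_{I_{l,i}}g_{l,i}$, where for
each $l$ the $I_{l,i}$ form a finite partition of $\R$ into intervals, and
$\sum_l(\sum_i\|g_{l,i}\|^q)^{1/q}\le C_{r,q}$.
\end{lemma}

\begin{proof}
Fix $l\ge1$. Put $s_0=-\infty$, and let $s_{i+1}$ be the first $s>s_i$ with
$\|h(s)-h(s_i)\|=2^{-l}$. The process stops after at most $2^{lr}$ steps. Let $h_l$ equal $h(s_i)$
from $s_i$ up to the next point, or up to $+\infty$ if there is none. Let $h_0=0$. Then
$\|h-h_l\|\le2^{-l}$ everywhere, so $h=\sum_{l\ge1}(h_l-h_{l-1})$. The $l$-th term has $O(2^{lr})$
steps, with values of size $O(2^{-l})$. Finally, $\sum_l2^{l(r/q-1)}<\infty$.
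\end{proof}

It remains to prove \eqref{eq:Q}. In the last part of the proof we truncate in a space variable
rather than in time. This way of reaching the endpoint is due to Ionescu and Kenig~\cite{IK}, whose
estimate is also used in \cite{DFVV,DA}.

\begin{prop}\label{prop:Q}
Let $A\in Y_0$ and $V\in L^{n/2,\infty}_0$, and let $(q,p)$ be admissible with $q<\infty$. Then
\eqref{eq:Q} holds for all test functions $F$.
\end{prop}

\begin{proof}
We treat $\mu+i\eps$. For the other sign, reverse the inequalities $s<t$ and $x_n<y$ below. Write
$\|F\|$ for the norm in $L^{q'}_tL^{p'}_x$, and recall that $\lambda=|\mu|^{\half}$.

Let $\gamma=1-\frac2q\in[0,1)$. Sobolev's inequality in $x$, Minkowski's inequality and Sobolev's
inequality in $t$ give
\[
\|G\|_{L^q_tL^p_x}^2\les\big\||D_t|^{\gamma/2}|D_x|^{1-\gamma}G\big\|_{L^2_{t,x}}^2
\les\int_\R\|\widetilde G(\mu)\|_{H^1_\lambda}^2\,d\mu .
\]
By duality,
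\begin{equation}\label{eq:Hminus}
\int_\R\|\widetilde F(\mu)\|_{H^{-1}_\lambda}^2\,d\mu\les\|F\|^2 .
\end{equation}

For $\mu>0$ let $u_\eps(\mu)=\psi(D/\lambda)R_0(\mu+i\eps)\widetilde F(\mu)$. In polar coordinates
one sees that $u_\eps$ and $\nabla u_\eps$ converge locally uniformly in $x$ as $\eps\downarrow0$.
Call the limit $u(\mu)$. By Proposition~\ref{prop:conj}, both are bounded in $L^{p_*,2}\cap B^*$ for
fixed $\mu$. The tails of $b$ in $L^{n,\infty}$ and of $A$ in $Y$ tend to zero, so
$N_\lambda(u_\eps)\to N_\lambda(u)$. We must therefore bound $\int_0^\infty N_\lambda(u(\mu))^2\,d\mu$.

Consider first the term containing $b$. The function $e^{-\eps|t-s|}$ is an average of the
characters $e^{i\omega(t-s)}$ against a probability measure. So Plancherel's theorem and the
Keel--Tao estimate give, uniformly in $\eps$,
\begin{align*}
\int_\R\|bR_0(\mu+i\eps)\widetilde F(\mu)\|_2^2\,d\mu
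&\les\Big\|\int_{s<t}e^{-\eps(t-s)}e^{i(t-s)\Delta}F(s)\,ds\Big\|_{L^2_tL^{p_*,2}_x}^2\\
&\les\|F\|^2 .
\end{align*}
Inserting $\psi(D/\lambda)$ changes the norm in the integrand by
$O(\|\widetilde F(\mu)\|_{H^{-1}_\lambda})$. By \eqref{eq:Hminus} and Fatou's lemma,
$\int_0^\infty\|bu\|_2^2\,d\mu\les\|F\|^2$.

Next, $u$ and the components of $\lambda^{-1}\nabla u$ are finite sums of terms
\[
v(\mu)=m(D/\lambda)R_0(\mu+i0)\widetilde F(\mu),\qquad m\in C_c^\infty(O_{j,\pm}).
\]
By symmetry, take $m\in C_c^\infty(O_{n,+})$. Since $A\in L^1_nL^\infty$, it suffices to show that
\begin{equation}\label{eq:IK}
\sup_{s\in\R}\int_0^\infty\lambda\,\|v(\mu)(\cdot,s)\|_{L^2(\R^{n-1})}^2\,d\mu\les\|F\|^2 .
\end{equation}
Consider the range $2^l\le\lambda<2^{l+1}$, $l\in\mathbb Z$. There we may replace $F$ by a spatial
Littlewood--Paley piece $F_l$ with frequencies $|\xi|\sim2^l$. For $\xi'\in\lambda\mathcal D$ put
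$\rho=(\mu-|\xi'|^2)^{\half}\sim2^l$. The multiplier that defines $v$ is
\[
\frac{m(\xi/\lambda)}{\xi_n+\rho}\cdot\frac1{\xi_n-\rho-i0}.
\]
The inverse Fourier transforms of the two factors in $\xi_n$ are $O(\la2^ls\ra^{-2})$ and
$ie^{is\rho}\one_{s>0}$. Hence the Fourier transform of $v$ in $x'$ satisfies
\begin{gather*}
|\hat v(\mu,\xi',s)|\les\int_\R\la2^l(s-y)\ra^{-2}|h_y(\mu,\xi')|\,dy,\\
h_y(\mu,\xi')=\iint_{x_n<y}e^{it\mu-ix\cdot(\xi',\rho)}F_l(t,x)\,dx\,dt .
\end{gather*}
Now $h_y$ is the Fourier transform of $\int e^{-it\Delta}(\one_{x_n<y}F_l(t))\,dt$ at the point
$(\xi',\rho)$, and $d\mu=2\rho\,d\rho$. The dual Strichartz estimate therefore gives
$\iint|h_y|^2\,d\xi'\,d\mu\les2^l\|F_l\|^2$ over this range, uniformly in $y$. By Minkowski's
inequality, the range contributes $O(\|F_l\|^2)$ to \eqref{eq:IK}. Since $1<p',q'\le2$, Minkowski's
inequality and the Littlewood--Paley theorem give $\sum_l\|F_l\|^2\les\|F\|^2$.
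\end{proof}

\end{document}
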